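\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\finishproof}{\hfill $\Box$ \vspace{3mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Ca}{{\mathsf C}}
\newcommand{\Be}{{\mathsf B}}
\newcommand{\ma}{{\mathfrak m}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
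\newcommand{\Id}{{\rm Id}}

\begin{document}

\title{A sharp vanishing theorem and normalized differentials on singular
hyperelliptic curves of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a large class of hyperelliptic curves of infinite genus we determine all differentials
of polynomial growth with vanishing $A$-periods. This replaces the exponent $2/\pi$ in the
vanishing theorem of Kappeler and Topalov by the optimal exponent $2$. We construct normalized
differentials on the spectral curve of every periodic Zakharov-Shabat operator with an $L^2$
potential, whatever the multiplicities of its eigenvalues, and find the leading term in the
asymptotics of their zeros.
\end{abstract}

\section{Introduction}\label{s:intro}

On a closed Riemann surface the $A$-periods of a holomorphic differential can be prescribed
freely, and they determine the differential. The reason for uniqueness is Riemann's bilinear relation, which
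expresses the Dirichlet integral in terms of periods. On an open surface there is also a
contribution from infinity, and a growth restriction is needed. The classical restriction is square
integrability \cite{AS,FKT}. It is too strong for the spectral curves of the nonlinear
Schr\"odinger (NLS) equation, whose normalized differentials have infinite Dirichlet integral.

To define these curves, let $\varphi=(\varphi_1,\varphi_2)\in L^2_c:=L^2(\R/\Z,\C^2)$ and let
$\De(\la)\equiv\De(\la,\varphi)$ be the trace of the monodromy matrix of the Zakharov-Shabat (ZS) operator
\[
L(\varphi)=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x+
\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix}.
\]
The spectral curve is $w^2=\De^2(\la)-4$. The zeros of $\De^2-4$ are the eigenvalues of $L(\varphi)$
on functions of period $2$. The large ones form pairs $\la_k^\pm$ near $k\pi$, and we put
$\tau_k:=(\la_k^++\la_k^-)/2$ and $\gamma_k:=\la_k^+-\la_k^-$. Let $L^2_\bullet$ be the set of
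potentials for which all zeros have order at most two.

Kappeler and Topalov \cite{KT} proved two
results for $\varphi\in L^2_\bullet$. First, the Dirichlet integral over $|\la|<r$ of a nonzero
differential with vanishing $A$-periods is at least $Cr^{2/\pi}$. Second, there are normalized
differentials $\om_n$, $n\in\Z$, analytic in $\varphi$, whose zeros satisfy
\begin{equation}\label{eq:KT}
\sigma^n_k=\tau_k+\gamma_k^2\,\ell^2(k)
\end{equation}
uniformly in $n$ and locally uniformly on $L^2_\bullet$. In this paper we find the optimal
exponent, remove the assumption on the multiplicities, and compute the leading term of the sequence
$\ell^2(k)$ in \eqref{eq:KT}.

Our first three theorems concern general curves $w^2=R(\la)$, where $R\not\equiv0$ is entire.
A {\em cut} is either a zero of $R$ of even order, or a simple $C^1$-smooth arc that joins two
zeros of odd order and contains no other zero. A {\em system of cuts} is a locally finite family
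$(G_m)_{m\in I}$ of disjoint cuts whose union $G$ contains all zeros of $R$. Fix a branch
$\sqrt R$ on $\C\setminus G$. Let $\Ga_m$ be a counterclockwise contour that encloses $G_m$ and
no other cut, and let $A_m$ be its lift to the sheet $w=\sqrt R$. We call the system {\em thin} if
there are $0<\theta<1$ and a locally finite family $(U_k)_{k\in J}$ of open disks with disjoint
closures such that each cut lies in one of the concentric disks $\theta U_k$, and
\begin{equation}\label{eq:thin}
\int_\Sigma\frac{dA}{1+|\la|^2}<\infty,\qquad \Sigma:=\bigcup_{k\in J}U_k .
\end{equation}
Here $dA$ is the area measure. Nothing is assumed about the number or the order of the zeros in a
disk, or about the shape of the cuts.

For an entire function $\zeta$ put
\[
\om_\zeta:=\frac{\zeta(\la)}{w}\,d\la,\qquad V(r):=2\int_{|\la|<r}\frac{|\zeta|^2}{|R|}\,dA .
\]
We call $\zeta$ {\em admissible} if it vanishes to order at least $\lfloor(l-1)/2\rfloor$ at each
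zero of $R$ of order $l$. This means that on the normalization of the curve $\om_\zeta$ is regular over
the zeros of odd order and has at most simple poles over the others. The condition is empty for
$l\le2$, and it holds whenever $V(r)<\infty$ for all $r$. Let $\cN$ be the space of all $\om_\zeta$
with $\zeta$ admissible and $\int_{A_m}\om_\zeta=0$ for all $m\in I$.

\begin{Th}\label{th:growth}
Let the system of cuts be thin. For each integer $d\ge1$ there is $\Om_d\in\cN$ which on the sheet
$w=\sqrt R$ has the form $f_{(d)}\,d\la$ with
\begin{equation}\label{eq:Omega}
\int_{|\la|<r}|f_{(d)}-\la^{d-1}|^2\,dA=o(r^{2d})\quad\mbox{as }r\to\infty .
\end{equation}
If $\om_\zeta\in\cN$ and $\liminf_{r\to\infty}V(r)/r^{2d}=0$, then $\om_\zeta$ is a linear
combination of $\Om_1,\dots,\Om_{d-1}$. Consequently, for any nonzero $\om_\zeta\in\cN$, either
$V(r)\sim c\,r^{2d}$ with $c>0$ and an integer $d\ge1$, or $V(r)/r^p\to\infty$ for all $p$.
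\end{Th}

The case $d=1$ is the vanishing theorem.

\begin{Th}\label{th:vanishing}
Let the system of cuts be thin. If $\zeta\not\equiv0$ is entire and $\int_{A_m}\om_\zeta=0$ for all
$m\in I$, then there is $C>0$ such that
\[
V(r)\ge C\,r^2\qquad\forall r\ge1 .
\]
\end{Th}

\begin{Rem}
The exponent is optimal on every such curve, since $V(r)\sim2\pi r^2$ for $\Om_1$.
Condition \eqref{eq:thin} is also sharp: the conclusion can fail however slowly the integral
diverges (Proposition~\ref{pr:sharp}).
\end{Rem}

\begin{Th}\label{th:existence}
Let the system of cuts be thin. For each $n\in I$ there is exactly one admissible $\zeta_n$ such that
$\om_n:=\om_{\zeta_n}$ satisfies
\begin{equation}\label{eq:normalized}
\frac1{2\pi}\int_{A_m}\om_n=\delta_{nm}\qquad\forall m\in I
\end{equation}
and $\int_{r_0<|\la|<r}|\zeta_n|^2/|R|\,dA=o(r^2)$ for some $r_0$. Moreover,
$\zeta_n/\sqrt R-1/(i\la)$ is square integrable near infinity.
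\end{Th}

Now let $R=\De^2-4$, and write $D_k(r):=\{|\la-k\pi|<r\}$ and $\br k:=1+|k|$. Given
$\psi\in L^2_c$, choose a neighborhood $\W$ of $\psi$ and an integer $N_0$ as in
Proposition~\ref{pr:spectrum} below. A system of cuts for $\varphi\in\W$ is {\em standard} if
$G_k=[\la_k^-,\la_k^+]$ for $|k|\ge N_0$ and the other cuts lie in $D_0((N_0-3/4)\pi)$. Since $N_0$
can be increased, this restricts only the cuts near infinity. The
cycles of \cite{KT} come from standard systems. There are at most $2N_0-1$ cuts in the central disk,
and we label them by a subset of $\{|k|<N_0\}$. Thus $I\subseteq\Z$, with equality if and only if
$\varphi\in L^2_\bullet$.

Standard systems are thin, so Theorems~\ref{th:growth}--\ref{th:existence} hold for {\em every}
$\varphi\in L^2_c$. We use the canonical root \eqref{eq:root} and define $\zeta_*$ by
$\om_{\zeta_*}=-i\Om_1$. We put $\pi_k:=k\pi$ for $k\ne0$, $\pi_0:=1$, and
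\[
e_k:=\frac1{\br k^2}+\sum_{|j|\ge N_0}\frac{|\gamma_j|^2}{\br{j-k}^2}.
\]
The sum $\sum_ke_k$ is bounded on $\W$. Infinite products are limits of the products over
$|k|\le K$.

\begin{Th}\label{th:zeros}
For any $\psi\in L^2_c$ there are a neighborhood $\W$ of $\psi$ in $L^2_c$ and $N\ge N_0$ such that
each $\varphi\in\W$ has a standard system of cuts with the following properties for all $n\in I$.
\begin{itemize}
\item[(i)] Counted with multiplicities, the zeros of $\zeta_n$ can be listed as $\sigma_k^n$,
$k\in\Z\setminus\{n\}$, and those of $\zeta_*$ as $\sigma^*_k$, $k\in\Z$, so that the zeros of index
$k$ lie in $D_k(\pi/4)$ if $|k|>N$ and in $D_0(N\pi+\pi/4)$ if $|k|\le N$.
\item[(ii)] For $|k|>N$, $k\ne n$, with constants independent of $n$, $k$, and $\varphi$,
\begin{align*}
\sigma_k^*&=\tau_k+\gamma_k^2\,O(e_k),\\
\sigma_k^n&=\sigma^*_k+\frac{\gamma_k^2}{8\pi(n-k)}\Big(1+O\Big(\frac1{|n-k|}+e_k\Big)\Big).
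\end{align*}
\item[(iii)] $\displaystyle\zeta_n(\la)=-\frac2{\pi_n}\prod_{k\ne n}\frac{\sigma_k^n-\la}{\pi_k}$.
\end{itemize}
For $\zeta_*$, and for $\zeta_n$ with $|n|\ge N_0$, these statements hold for all standard systems of
cuts, with the same constants.
\end{Th}

\begin{Rem}
In place of \eqref{eq:KT} we thus have, uniformly in $n$,
\[
\sigma_k^n=\tau_k+\gamma_k^2\Big(\frac1{8\pi(n-k)}+\ell^1(k)\Big).
\]
So $\ell^2$ can be replaced in \eqref{eq:KT} by $\ell^p$ for any $p>1$. It cannot be replaced by
$\ell^1$ for any potential with $\gamma_k\ne0$ for all large $|k|$.
If the $A$-periods of $\dot\De\,d\la/w$ vanish, where $\dot\De=\partial_\la\De$, then
$\zeta_*=\dot\De$ (Remark~\ref{rem:dot}).
\end{Rem}

If the cycles are kept fixed, the differentials extend analytically in $\varphi$.

\begin{Th}\label{th:analytic}
Let $\psi\in L^2_c$. Take any standard system of cuts for $\psi$, with disjoint contours
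$\Ga_m\subset D_0((N_0-3/4)\pi)$ for $|m|<N_0$ and $\Ga_m=\partial D_m(\pi/4)$ for $|m|\ge N_0$.
Then there are a neighborhood $\W$ of $\psi$ in $L^2_c$, an integer $N$, and analytic functions
$\zeta_*,\zeta_n:\C\times\W\to\C$, $n\in I$, with the following properties. For all $\varphi\in\W$ the
periods of $\om_{\zeta_*}$ over the $\Ga_m$ vanish, those of $\om_{\zeta_n}$ are given by
\eqref{eq:normalized}, and (i)--(iii) hold uniformly. The zeros $\sigma^n_k$, $|k|>N$, are analytic on
$\W$. The functions $\zeta_*,\zeta_n$ coincide with those defined above at $\varphi=\psi$. If
$\psi\in L^2_\bullet$, they do so at all $\varphi\in\W$, for standard cuts inside the $\Ga_m$.
\end{Th}

\begin{Rem}\label{rem:monodromy}
Near $\psi\notin L^2_\bullet$ the {\em complete} set of normalized differentials need not be
analytic, so Theorems~\ref{th:zeros} and \ref{th:analytic} cannot be merged. For the constant
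potential $\varphi_t=(\pi,-\pi+t^2/\pi)$ one has $R=-4\sin^2\sqrt{\la^2+\pi^2-t^2}$.
For small $t\ne0$ the points $\pm t$ are double zeros. The periods around them are residues, so
the numerator of the differential attached to the cut $\{t\}$ vanishes at $-t$ and not at $t$.
If countably many analytic functions on $\C\times\W$, $\varphi_0\in\W$, provided these numerators, then
one of them, $\zeta$, would serve for uncountably many $t$. This forces $\zeta(-t,\varphi_t)\equiv0$.
As $\varphi_{-t}=\varphi_t$, also $\zeta(t,\varphi_t)\equiv0$, a contradiction.
\end{Rem}

The proofs rest on one construction. All that happens inside a disk $U_k$ is encoded in the operator
that sends the regular part of a differential with vanishing periods to its singular part. The norm of this
operator is at most $\theta^2$, whatever the singularities are, and singular parts belonging to
different disks are orthogonal. The global problem is therefore solved by a Neumann series.

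\medskip

\noindent{\em Applications:} The motivation of \cite{KT} is the construction of action-angle
variables for the focusing NLS equation, where $\varphi_2=-\overline{\varphi_1}$. We do not pursue
this here, but note that $\varphi_0$ in Remark~\ref{rem:monodromy} is a focusing potential outside
$L^2_\bullet$. Theorems~\ref{th:growth}--\ref{th:existence} need no decay of the
$\gamma_k$. They apply equally to the complex potentials in Fourier Lebesgue spaces considered in
\cite[Section 2]{KM}.

\medskip

\noindent{\em Related results:} (1) The closest work is \cite{KT}. We take from it the use of
Stokes' theorem to control $V(r)$ and the reduction of the normalization to a linear problem.
Earlier constructions apply near self-adjoint potentials \cite{GKP} and near finite gap potentials in
$L^2_\bullet$ \cite{KLT}. Near self-adjoint potentials, Kappeler and Molnar \cite[Section 4]{KM}
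refined \eqref{eq:KT} by comparing $\sigma_k^n$ with the zeros of $\dot\De$. Our comparison with
$\sigma_k^*$ follows this idea. The sinh-Gordon equation is treated in \cite{KW}.

(2) Several of our tools are adapted from elsewhere. Identity \eqref{eq:area} is a form of the area
theorem, and the operators $S_k$ are of Grunsky type (cf. \cite{SS}). The Neumann series is a variant
of Schwarz's alternating method; related series are used for degenerating closed surfaces in
\cite{GKN,HN}. Condition \eqref{eq:thin} is modeled on the Teichm\"uller-Wittich-Belinskii theorem
\cite{LV}, and Section~\ref{s:growth} adapts the $L^2$ theory of the Beltrami equation \cite{AIM}.
Lemma~\ref{le:jaffard} is a version of a theorem of Jaffard \cite{J}, proved by repeated squaring as in
\cite{S}.

\medskip

\noindent{\em Organization:} Section~\ref{s:prelim} sets up the linear problem.
Theorems~\ref{th:growth} and \ref{th:vanishing} are proved in Section~\ref{s:growth}.
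Section~\ref{s:existence} contains the proof of Theorem~\ref{th:existence} and the choice of cuts for
Theorem~\ref{th:zeros}. Sections~\ref{s:uniform} and \ref{s:zeros} deal with ZS operators and prove
Theorems~\ref{th:zeros} and \ref{th:analytic}.

\section{Preliminaries}\label{s:prelim}

We write $B_r:=\{|\la|<r\}$. The norm of $L^2(X,dA)$ is $\|\cdot\|_X$, and $\cH(X)$ is the subspace of
holomorphic functions.

\medskip

\noindent{\em Periodic spectrum:} The function $\De$ is analytic on $\C\times L^2_c$. The
following facts are from \cite{GKP}; see also \cite[Propositions 2.1--2.3]{KT}. The radius in (i) is
obtained by increasing the integer $N_0$ of \cite{KT} by one.

\begin{Prop}\label{pr:spectrum}
Any $\psi\in L^2_c$ has a neighborhood $\W$ and an integer $N_0\ge2$ such that the following holds for
$\varphi\in\W$, with zeros counted by multiplicity.
\begin{itemize}
\item[(i)] For $|k|\ge N_0$, $\De^2-4$ has two zeros $\la_k^\pm$ in $D_k(\pi/6)$. It has $4N_0-2$ other
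zeros $\la_k^\pm$, $|k|<N_0$, and they lie in $D_0((N_0-5/6)\pi)$.
\item[(ii)] The sums $\sum_k|\la_k^\pm-k\pi|^2$ are bounded on $\W$.
\item[(iii)] $\De^2-4=-4\prod_{k\in\Z}(\la_k^+-\la)(\la_k^--\la)/\pi_k^2$.
\end{itemize}
\end{Prop}

By the argument principle, $\tau_k$ and $\gamma_k^2$, $|k|\ge N_0$, and the polynomial
$P(\la):=\prod_{|k|<N_0}(\la-\la_k^+)(\la-\la_k^-)$ are analytic in $\varphi$. Standard systems are thin
with
\begin{equation}\label{eq:disks}
J=\{0\}\cup\{|k|\ge N_0\},\quad U_0=D_0((N_0-2/3)\pi),\quad U_k=D_k(\pi/4)\ \ (k\neq0),
\end{equation}
and $\theta=(N_0-3/4)/(N_0-2/3)$.

\medskip

\noindent{\em Roots:} Let $a_m,b_m$ be the endpoints of a cut $G_m$, with $a_m=b_m$ if $G_m$ is a
point. Let $s_m$ be the branch of $\sqrt{(\la-a_m)(\la-b_m)}$ on $\C\setminus G_m$ with $s_m\sim\la$ at
infinity. For a standard system the {\em canonical root} of $R=\De^2-4$ is
\begin{equation}\label{eq:root}
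\sqrt R:=-2i\,\frac{\sqrt P}{\prod_{|k|<N_0}\pi_k}\prod_{|k|\ge N_0}\frac{-s_k}{\pi_k},
\qquad\sqrt P\sim\la^{2N_0-1}.
\end{equation}
On $L^2_\bullet$ it agrees with the root used in \cite{KT}.

\medskip

\noindent{\em The classes $\cA$ and $\cN$:} The following notions make sense for any locally
finite family of disjoint arcs and points, which we still call cuts. Let $U$ be an open set that
contains each cut it meets. Denote by $\cA(U)$ the space of holomorphic functions $f$ on $U\setminus G$
such that $s_mf$ extends holomorphically across $G_m$ for every $G_m\subset U$. Let $\cN(U)$ be the
subspace on which the periods $\oint f\,d\la$ around these cuts vanish. The map
$\zeta\mapsto f=\zeta/\sqrt R$ identifies the admissible functions with $\cA(\C)$ and $\cN$ with
$\cN(\C)$, and $V(r)=2\|f\|_{B_r}^2$.

A function $f\in\cN(U)$ has removable singularities at the point
cuts. It has opposite boundary values on the two sides of an arc, and $f=O(|\la-a|^{-1/2})$ at an endpoint $a$.

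\begin{Lemma}\label{le:stokes}
Let $B$ be a disk whose boundary misses $G$. Let $\Phi$ be smooth on $\overline B\setminus G$, and assume
that near each cut in $B$ it is a primitive of a function of class $\cN$. Then
\[
\|\partial\Phi\|_B^2-\|\db\Phi\|_B^2=\frac1{2i}\int_{\partial B}\overline\Phi\,d\Phi .
\]
\end{Lemma}

\noindent{\em Proof.} Apply Stokes' theorem to
$d\overline\Phi\wedge d\Phi=2i(|\partial\Phi|^2-|\db\Phi|^2)\,dA$. As $\Phi$ is bounded, small circles
around endpoints and point cuts contribute nothing in the limit. On an arc $G_m$ the two boundary
values $\Phi_1,\Phi_2$ satisfy $d\Phi_2=-d\Phi_1$, so $\Phi_1+\Phi_2$ is a constant $c$. The arc therefore
contributes $\pm\bar c\int_{G_m}d\Phi_1$. The last integral is half of a period, hence zero.
\finishproof

\noindent{\em The problem in one disk:} Let $U$ be a disk whose boundary misses $G$. A function $f$
that is holomorphic in $U$ outside a compact set $K$ has a unique Laurent decomposition $f=f^++f^-$, with
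$f^+$ holomorphic in $U$, $f^-$ holomorphic in $\C\setminus K$, and $f^-(\infty)=0$. Let $g$ be the
number of cuts in $U$ and $s$ the product of their roots $s_m$. Thus $\cA(U)$ consists of the quotients
$h/s$ with $h$ holomorphic in $U$.

\begin{Lemma}\label{le:local}
(i) If $f\in\cN(U)$, then $f^-=O(\la^{-2})$, and for every disk $B$ with $G\cap U\subset B\subseteq U$,
\begin{equation}\label{eq:area}
\|f\|_B^2+\|f^-\|^2_{\C\setminus B}=\|f^+\|_B^2 .
\end{equation}
(ii) For $u$ holomorphic in $U$ there is exactly one $f\in\cA(U)$ with $f^+=u$ and with prescribed
periods. It has the form
\begin{equation}\label{eq:local}
f=\frac{(su)^++p}{s}=u+\frac{p-(su)^-}{s},
\end{equation}
where $p$ is a polynomial of degree less than $g$.
\end{Lemma}

\noindent{\em Proof.} (i) Since the periods vanish, $f^-$ has no residue at infinity and $f$ has a
primitive $\Phi$. By monotone convergence we may assume $\overline B\subset U$, and after a translation
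$B=B_\rho$. Write $\Phi=\sum_{j\in\Z}c_j\la^j$ near $\partial B$. Lemma~\ref{le:stokes} gives
$\|f\|_B^2=\pi\sum_jj|c_j|^2\rho^{2j}$. The terms with $j>0$ add up to $\|f^+\|_B^2$, and those with
$j<0$ to $-\|f^-\|^2_{\C\setminus B}$.

(ii) Uniqueness follows from \eqref{eq:area}. Every function \eqref{eq:local} satisfies $f^+=u$, because
the last quotient vanishes at infinity. By uniqueness for $u=0$, the map from $p$ to the $g$ periods of
$p/s$ is injective. Hence it is bijective.
\finishproof

In particular, if $f\in\cN(\C)$ and $\partial B_r$ misses $G$, then \eqref{eq:area} and Parseval's identity give
\begin{equation}\label{eq:circle}
\|f\|^2_{B_r}\le\pi r^2\max_{\partial B_r}|f|^2 .
\end{equation}

\noindent{\em The linear system:} Let the system of cuts be thin and put $q:=\theta^2$. For
$u\in\cH(U_k)$ define $S_ku:=f^-$, where $f\in\cN(U_k)$ is the function with $f^+=u$. Power series
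expansions show that $\|u\|_{\theta U_k}\le\theta\|u\|_{U_k}$ and
$\|f^-\|_{\C\setminus U_k}\le\theta\|f^-\|_{\C\setminus\theta U_k}$. Applying \eqref{eq:area} to
$\theta U_k$ and then to $U_k$, we get
\begin{gather}
\|S_ku\|_{\C\setminus\theta U_k}\le\theta\|u\|_{U_k},\qquad
\|S_ku\|_{\C\setminus U_k}\le q\|u\|_{U_k},\label{eq:S}\\
(1-q^2)^{1/2}\|u\|_{U_k}\le\|u+S_ku\|_{U_k}\le\|u\|_{U_k}.\label{eq:inside}
\end{gather}
For $v=S_ku$ define $\cE_kv$ as follows. Outside $U_k$ it is the primitive of $v$ that vanishes at
infinity, and it is invariant under inversion in $\partial U_k$. Then $\cE_kv\in W^{1,2}_{loc}(\C)$ and
$\partial\cE_kv=v1_{\C\setminus U_k}$. The function $\db\cE_kv$ vanishes outside $U_k$, and its $L^2$ norm is
$\|v\|_{\C\setminus U_k}$.

\begin{Prop}\label{pr:linear}
The formula $(Tu)_j:=\sum_{k\ne j}(S_ku_k)|_{U_j}$ defines an operator of norm at most $q$ on
$\cH:=\bigoplus_{k\in J}\cH(U_k)$. For $b\in\cH$ and $u:=(\Id-T)^{-1}b$, the series $v:=\sum_kS_ku_k$
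converges in $L^2(\C)$. Its sum is holomorphic on $\C\setminus G$, and
\[
b_k+v=u_k+S_ku_k\in\cN(U_k)\qquad\forall k\in J .
\]
\end{Prop}

\noindent{\em Proof.} Let $u\in\cH$ and $v_k:=S_ku_k$. By Plancherel's theorem, for $j\ne k$,
\[
(\partial\cE_jv_j,\partial\cE_kv_k)_{L^2(\C)}=(\db\cE_jv_j,\db\cE_kv_k)_{L^2(\C)}=0 .
\]
So the functions $v_k1_{\C\setminus U_k}$ are orthogonal, and by \eqref{eq:S} their sum has norm at most
$q\|u\|$. Its restriction to $U_j$ is $(Tu)_j$, whence $\|T\|\le q$. The functions $v_k1_{U_k}$ are
orthogonal too, with norms at most $2\|u_k\|$ by \eqref{eq:inside}. Thus $\sum v_k$ converges in $L^2(\C)$,
and hence locally uniformly off $G$. The last identity is the equation $u=b+Tu$.
\finishproof

\section{Proof of Theorems \ref{th:growth} and \ref{th:vanishing}}\label{s:growth}

We first rewrite the condition $f\in\cN(\C)$ as an equation of Beltrami type. Let
$\Pi_k:L^2(U_k)\to\cH(U_k)$ be the orthogonal projection. By \eqref{eq:S}, the operator
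$\mu_k:=\db\cE_kS_k\Pi_k$ on $L^2(U_k)$ has norm at most $q$. For $h\in L^2_{loc}(\C)$ let $\mu h$ be equal to
$\mu_k(h|_{U_k})$ on $U_k$ and to $0$ off $\Sigma$.

\begin{Lemma}\label{le:beltrami}
The functions $f\in\cN(\C)$ correspond bijectively to the solutions $F\in W^{1,2}_{loc}(\C)$, modulo
constants, of
\begin{equation}\label{eq:beltrami}
\db F=\mu\,\partial F .
\end{equation}
Here $f=\partial F$ off $\Sigma$, and $f=u_k+S_ku_k$ on $U_k$, where $u_k:=\partial F|_{U_k}$ is holomorphic.
Moreover, $\cN(\C)\cap L^2(\C)=\{0\}$.
\end{Lemma}

\noindent{\em Proof.} Given $f$, take a primitive on $\C\setminus G$. On $U_k$ it is the sum of a
primitive of $f^+$ and the primitive of $f^-$ that vanishes at infinity. Replacing the second summand by
$\cE_kf^-$ gives a continuous, piecewise smooth solution $F$.

Conversely, let $F$ be a solution and
$v_k:=S_k\Pi_k\partial F$. By Weyl's lemma $F-\cE_kv_k$ is holomorphic near $\overline{U_k}$. Its derivative
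$u_k$ equals $\partial F$ in $U_k$ and $\partial F-v_k$ just outside. Hence $v_k=S_ku_k$, and $u_k+S_ku_k$ continues
$\partial F$ from the outside into $U_k\setminus G$.

If $f\in L^2(\C)$, then $\nabla F\in L^2(\C)$ by \eqref{eq:inside}. So
$\|\partial F\|_\C=\|\db F\|_\C\le q\|\partial F\|_\C$, and $f=0$.
\finishproof

Put $\ma(X):=\int_X|\la|^{-2}dA$. The annulus $Y_r:=B_{2r}\setminus B_r$ has $\ma(Y_r)=2\pi\log2<5$. If
$\ma(Y)<\infty$ and $\phi\in L^2(Y)$, then $\phi/\la$ is integrable, so the Cauchy transform
\[
\Ca\phi(\la):=\frac1\pi\int_Y\frac{\phi(\xi)}{\la-\xi}\,dA(\xi)
\]
is defined and lies in $W^{1,2}_{loc}(\C)$. It satisfies $\db\Ca\phi=\phi$ and $\partial\Ca\phi=\Be\phi$, where the
Beurling transform $\Be$ is an isometry of $L^2(\C)$ \cite[Chapter 4]{AIM}.

\begin{Lemma}\label{le:cauchy}
There is a constant $C_0$ such that
$\|\la^{-1}\Ca\phi\|_X\le C_0\,\ma(X)^{1/4}\|\phi\|_Y$ whenever $\ma(X),\ma(Y)\le6$ and $\phi\in L^2(Y)$.
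\end{Lemma}

\noindent{\em Proof.} Split the kernel $|\la|^{-1}|\la-\xi|^{-1}$ on $X\times Y$ into two parts. Where
$|\la-\xi|\ge|\xi|/2$ it is at most $2|\la|^{-1}|\xi|^{-1}$, so this part has Hilbert-Schmidt norm at most
$2(\ma(X)\ma(Y))^{1/2}$. On the rest, $|\la|$ and $|\xi|$ are comparable. For fixed $\xi$ the variable $\la$
then ranges over a set of area $O(|\xi|^2\ma(X))$. The integral of $|\la-\xi|^{-1}$ over a set of area $a$ is
at most $2\sqrt{\pi a}$. Hence the integral of the kernel in $\la$ is $O(\ma(X)^{1/2})$. Likewise the
integral in $\xi$ is $O(\ma(Y)^{1/2})$, and Schur's test applies.
\finishproof

\begin{Lemma}\label{le:small}
Let $d\ge1$. Assume that $\Sigma\cap B_1=\emptyset$ and $\ma(\Sigma)\le\delta$, with $\delta=\delta(d,\theta)>0$
sufficiently small.
\begin{itemize}
\item[(i)] There is $f\in\cN(\C)$ with $\|f-\la^{d-1}\|_{B_r}=o(r^d)$.
\item[(ii)] If $f\in\cN(\C)$, $f=O(\la^{d-1})$ at $0$, and $\liminf_{r\to\infty} r^{-d}\|f\|_{B_r}=0$, then $f=0$.
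\end{itemize}
\end{Lemma}

\noindent{\em Proof.} As $|\la|^{-2}$ is subharmonic, a disk $U_k$ with center $c$ and radius $\rho$ satisfies
$\pi\rho^2/|c|^2\le\delta$. So $|\la|$ varies on $U_k$ by at most the factor
$\kappa:=(1+\sqrt\delta)/(1-\sqrt\delta)$. The operator $\tilde\mu:=\la^{-d}\mu\la^d$ therefore has norm at most
$q\kappa^d$ on each $L^2(U_k)$. Choose $\delta<1$ so that
\[
\kappa\le2,\qquad q_1:=q\kappa^d(1+dC_0\delta^{1/4})<1 .
\]
For $F=\la^d\Phi$, equation \eqref{eq:beltrami} reads
\begin{equation}\label{eq:Phi}
\db\Phi=\tilde\mu\Big(\partial\Phi+\frac d\la\,\Phi\Big).
\end{equation}

(i) The function $\Phi=1+\Ca\phi$, with $\phi\in L^2(\Sigma)$, solves \eqref{eq:Phi} if
\[
\phi=\tilde\mu\Big(\Be\phi+\frac d\la\,\Ca\phi\Big)+\tilde\mu\Big(\frac d\la\Big).
\]
Here $1/\la\in L^2(\Sigma)$, and by Lemma~\ref{le:cauchy} the linear part has norm at most $q_1$. So there is a
solution $\phi$. For $F:=\la^d\Phi/d$ we have
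\[
\partial F-\la^{d-1}=\la^d\big(\la^{-1}\Ca\phi+d^{-1}\Be\phi\big).
\]
The norm of the bracket in $L^2(Y_r)$ tends to $0$ as $r\to\infty$. Indeed, $\Be\phi\in L^2(\C)$. For
$\la^{-1}\Ca\phi$ the claim is clear when $\phi$ has compact support, and it follows in general by
Lemma~\ref{le:cauchy} and density. Summing over dyadic annuli gives $\|\partial F-\la^{d-1}\|_{B_r}=o(r^d)$. Also
$\|\la^{d-1}\|_{\Sigma\cap B_r}=o(r^d)$, because $1/\la\in L^2(\Sigma)$. By \eqref{eq:inside}, the function $f$
corresponding to $F$ satisfies $\|f-\partial F\|_{B_r}\le2\|\partial F\|_{\Sigma\cap B_{2r}}=o(r^d)$. This proves (i).

(ii) Let $F$ correspond to $f$, with $F(0)=0$. Then $\Phi:=F/\la^d$ is holomorphic near $0$ and solves
\eqref{eq:Phi}. Let $r\to\infty$ along a sequence with $\|f\|_{B_{4r}}=o(r^d)$. By \eqref{eq:inside} and
\eqref{eq:beltrami}, $\|\nabla F\|_{B_{2r}}=o(r^d)$. By the Cauchy-Pompeiu formula the mean of $F$ over
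$\partial B_\rho$ is $\pi^{-1}\int_{B_\rho}\la^{-1}\db F\,dA$. As $\db F$ vanishes off $\Sigma$, this mean is at
most $\sqrt\delta\,\|\db F\|_{B_\rho}$ in modulus. Poincar\'e's inequality now gives $\|F\|_{B_{2r}}=o(r^{d+1})$.
Hence
\begin{equation}\label{eq:annulus}
\|\nabla\Phi\|_{B_{2r}\setminus B_{r/2}}+\|\Phi/\la\|_{B_{2r}\setminus B_{r/2}}=o(1).
\end{equation}
Take $\chi\in C_c^\infty(B_{2r})$ with $\chi=1$ on $B_r$ and $|\nabla\chi|\le2/r$, and put $\phi:=\db(\chi\Phi)$. Then
$\phi$ vanishes off $\Sigma\cup Y_r$, and $\chi\Phi=\Ca\phi$. Outside $B_{r/2}$ the norm of $\phi$ is $o(1)$ by
\eqref{eq:annulus}. The disks $U_k$ that meet $B_{r/2}$ lie in $B_r$, so $\chi\Phi$ satisfies \eqref{eq:Phi} on
them. Therefore
\[
\|\phi\|_\C\le q\kappa^d\big(\|\Be\phi\|_\C+d\,\|\la^{-1}\Ca\phi\|_\Sigma\big)+o(1)\le q_1\|\phi\|_\C+o(1).
\]
Thus $\|\nabla(\chi\Phi)\|_\C\to0$, and $\Phi$ is constant. By \eqref{eq:annulus} the constant is $0$.
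\finishproof

\noindent{\em Proof of Theorem~\ref{th:growth}.} Fix $d$. By \eqref{eq:thin} we can discard finitely many
disks, with their cuts, so that the remaining ones, $U_k$ for $k\in\tilde J$, satisfy the hypotheses of
Lemma~\ref{le:small} for the exponents $1,\dots,d$. Let $\tilde\cN$ be the space $\cN(\C)$ of the remaining cuts.

Each element of $\tilde\cN$ differs from an element of $\cN(\C)$ by a function in $L^2(\C)$, and conversely.
Indeed, given $\tilde f\in\tilde\cN$, apply Proposition~\ref{pr:linear} with $b_k=\tilde f|_{U_k}$ for
$k\notin\tilde J$ and $b_k=0$ otherwise. Then $\tilde f+v\in\cN(\C)$. Given $f\in\cN(\C)$, let $h\in L^2(\C)$ be
the sum of its parts $f^-$ in the discarded disks. Apply the proposition to the remaining cuts with
$b_k=-h|_{U_k}$. Then $f-h+v\in\tilde\cN$.

Let $\tilde f_{(1)},\dots,\tilde f_{(d)}\in\tilde\cN$ be given by Lemma~\ref{le:small}(i). The associated
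functions $f_{(1)},\dots,f_{(d)}\in\cN(\C)$ have the asymptotics \eqref{eq:Omega}.

Now let $f\in\cN(\C)$ satisfy $\liminf r^{-d}\|f\|_{B_r}=0$. The associated $\tilde f\in\tilde\cN$ satisfies
the same condition. On the span of $\tilde f_{(1)},\dots,\tilde f_{(d-1)}$, which has dimension $d-1$, consider
the map to the first $d-1$ Taylor coefficients at $0$. It is injective by Lemma~\ref{le:small}(ii), hence
bijective. So there are $c_j$ such that $\tilde f-\sum_{j<d}c_j\tilde f_{(j)}=O(\la^{d-1})$ at $0$, and this
function vanishes by the same lemma. Then $f-\sum_{j<d}c_jf_{(j)}$ lies in $\cN(\C)\cap L^2(\C)=\{0\}$.
Thus these functions $f$ form a space of dimension $d-1$, and any $f_{(1)},\dots,f_{(d-1)}\in\cN(\C)$ with the
asymptotics \eqref{eq:Omega} are a basis of it. The last assertion of the theorem follows by looking at the
highest nonzero coefficient $c_j$.
\finishproof

\noindent{\em Proof of Theorem~\ref{th:vanishing}.} The function $V$ is positive and nondecreasing. If it is
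infinite for some $r$, there is nothing to prove. Otherwise $\om_\zeta\in\cN$, and Theorem~\ref{th:growth}
with $d=1$ gives $\liminf V(r)/r^2>0$.
\finishproof

In the following example the disks $U_k=\{|\la-c_k|<2t_kc_k\}$ have all the required properties except
\eqref{eq:thin}, and $\ma(U_k)$ is comparable to $t_k^2$.

\begin{Prop}\label{pr:sharp}
Let $0<t_k\le1/8$, $k\ge1$, with $\sum t_k^2=\infty$. Put $c_k:=M^k$, where $M$ is a large absolute constant,
and let $G_k=[a_k,b_k]:=[c_k(1-t_k),c_k(1+t_k)]$. Then the curve $w^2=\prod_k(1-\la/a_k)(1-\la/b_k)$ carries a
nonzero $\om_\zeta\in\cN$ with $V(r)=o(r^2)$.
\end{Prop}

\noindent{\em Proof.} For $\sigma\in\prod_kG_k$ put
\[
g_k:=\frac{1-\la/\sigma_k}{\sqrt{(1-\la/a_k)(1-\la/b_k)}},\qquad f:=\prod_kg_k,\qquad h_k:=f/g_k,
\]
with $g_k(0)=1$. On $G_k$ we have $h_k>0$ and $c_k|h_k'/h_k|\le C\sum_{j\ne k}M^{-|j-k|}\le C/M$. Let $\nu_k$ be the
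arcsine measure of $G_k$. The period of $f$ around $G_k$ vanishes if
\[
\sigma_k=\int xh_k\,d\nu_k\Big/\int h_k\,d\nu_k .
\]
The right hand sides define a continuous map of the compact convex set $\prod G_k$ to itself. Let $\sigma$ be a fixed
point, which exists by Tychonoff's theorem. Then $f\in\cN(\C)$.

Since $\nu_k$ is symmetric about $c_k$ and
$h_k/h_k(c_k)=1+O(t_k/M)$ on $G_k$, we have $\sigma_k/c_k=1+O(t_k^2/M)$. For large $M$ this gives
$g_k(\infty)=\sqrt{a_kb_k}/\sigma_k\le1-t_k^2/4$. On $|\la|=2c_k$, both $g_j/g_j(\infty)$ for $j\le k$ and $g_j$ for
$j>k$ are $1+O(M^{-|j-k|})$. So $|f|\le C\prod_{j\le k}(1-t_j^2/4)\to0$ on these circles. By \eqref{eq:circle} and
the monotonicity of $V$, $V(r)=o(r^2)$.
\finishproof

\section{Existence of normalized differentials}\label{s:existence}

For a finite family of $g$ cuts, Lemma~\ref{le:local} provides unique functions $\eta_n=p_n/s$, $\deg p_n<g$, with
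period $2\pi i\delta_{nm}$ around the $m$-th cut. They are holomorphic off these cuts, and
$\eta_n=1/\la+O(\la^{-2})$. In a thin system we denote by $U_{\hat n}$ the disk containing $G_n$, and we form
$\eta_n$ with the cuts in this disk.

\medskip

\noindent{\em Proof of Theorem~\ref{th:existence}.} Put $b^n_k:=\eta_n|_{U_k}$ for $k\ne\hat n$ and
$b^n_{\hat n}:=0$. By \eqref{eq:thin}, $b^n\in\cH$. Define
\begin{equation}\label{eq:fn}
u^n:=(\Id-T)^{-1}b^n,\qquad f_n:=\eta_n+\sum_{k\in J}S_ku_k^n,\qquad\zeta_n:=-i\sqrt R\,f_n .
\end{equation}
By Proposition~\ref{pr:linear}, $f_n\in\cN(U_k)$ for $k\ne\hat n$, $f_n-\eta_n\in\cN(U_{\hat n})$, and
$f_n-\eta_n\in L^2(\C)$. So $\zeta_n$ has the stated properties. The difference of two solutions lies in $\cN$ and
has $V(r)=o(r^2)$. It vanishes by Theorem~\ref{th:vanishing}.
\finishproof

The bounds for $S_k$ do not depend on the cuts. To bound $\eta_n$ when zeros collide we choose the cuts suitably,
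joining a closest pair of branch points at each step.

\begin{Prop}\label{pr:cuts}
Let $\nu\ge1$ and $0<\rho<\rho'$. Let $E,Z\subset B_\rho$ be disjoint sets with $|E|$ even and $|E|+|Z|\le\nu$. The
points of $E$ can be joined in pairs by disjoint smooth arcs in $B_{\rho'}\setminus Z$ so that, for the family
consisting of these arcs and the points of $Z$,
\begin{equation}\label{eq:eta}
|\eta_n(\la)|\le\frac{C}{\dist(\la,E\cup Z)}
\end{equation}
for all $n$ and all $\la$ off the cuts. Here $C$ depends only on $\nu$ and $\rho'/\rho$.
\end{Prop}

\noindent{\em Proof.} We use induction on $|E|$. If $E=\emptyset$, the functions $\eta_n$ are $1/(\la-x)$, $x\in Z$.
Otherwise let $a,b$ be a closest pair of points of $E$. The points of $\tilde E:=E\setminus\{a,b\}$ have distance
at least $|a-b|/2$ from $[a,b]$.

{\em Choice of the arcs.} Let $\Lambda(t):=\{\dist(\la,[a,b])<t\}$. Put $h:=c|a-b|$, with $c=c(\nu,\rho'/\rho)>0$ so
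small that $\Lambda(4(\nu+1)h)$ lies in $B_{\rho'}$ and misses $\tilde E$. For some $t\in\{0,4h,\dots,4\nu h\}$, no
point of $Z$ satisfies $t<\dist(\la,[a,b])<t+4h$. Write $\Lambda_j:=\Lambda(t+jh)$.

Apply the induction hypothesis to $\tilde E$ and $\tilde Z:=\{a\}\cup(Z\setminus\Lambda_4)$, and call the resulting
functions $\tilde\eta_n$. Move the arcs by the flow of the vector field $\chi_0(\la)(\la-a)$, where
$0\le\chi_0\in C_c^\infty(\Lambda_4)$ equals $1$ near $\overline{\Lambda_3}$. The arcs miss $a$, so after a finite
time they have left the convex set $\overline{\Lambda_3}$. The flow fixes $\tilde E\cup\tilde Z$. Locally in time
the periods can be computed on fixed contours, so the numerators of the $\tilde\eta_n$ do not change, and neither do the
moduli $|\tilde\eta_n|$. Finally, join $a$ to $b$ by a smooth arc in $\Lambda_1\setminus Z$, and let $s_{ab}$ be its
root.

{\em Approximation of $\eta_n$.} If the $n$-th cut lies outside $\Lambda_3$, put $\eta^{out}:=\tilde\eta_n$ and
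$\eta^{in}:=0$. Otherwise it lies in $\Lambda_1$. Then let $\eta^{out}$ be the function $\tilde\eta$ attached to the point
$a$, and put
\[
\eta^{in}:=\frac1{s_{ab}(\la)}\qquad\mbox{or}\qquad
\eta^{in}:=\frac1{s_{ab}(\la)}+\frac{s_{ab}(x)}{(\la-x)s_{ab}(\la)},
\]
according as the cut is the new arc or a point $x\in Z$. The second function has residue $1$ at $x$ and is asymptotic to
$1/\la$, so its period around the arc is zero. In all cases $\eta^{out}$ and $\eta^{in}$ obey the bound
\eqref{eq:eta}. For $\eta^{out}$ this is the induction hypothesis. For $\eta^{in}$ it follows from
\[
\frac{|x-y|}{|\la-x||\la-y|}\le\frac1{|\la-x|}+\frac1{|\la-y|},\qquad y=a,b .
\]
Comparing periods, we see that $\eta_n-\eta^{in}$ belongs to $\cN(\Lambda_3)$ and has a primitive $\Phi^{in}$. Likewise
$\eta_n-\eta^{out}$ belongs to $\cN(\C\setminus\overline{\Lambda_1})$ and has a primitive $\Phi^{out}=O(1/\la)$.

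{\em Gluing.} The ring $\Lambda_3\setminus\overline{\Lambda_1}$ has distance at least $h$ from $E\cup Z$, and any two of
its points are joined in it by a path of length $O(h)$. On the ring
$(\Phi^{in}-\Phi^{out})'=\eta^{out}-\eta^{in}=O(1/h)$. After adding a constant to $\Phi^{in}$ we thus have
$\Phi^{in}-\Phi^{out}=O(1)$ there. Take $\chi\in C_c^\infty(\Lambda_3)$ with $\chi=1$ near $\overline{\Lambda_1}$ and
$\nabla\chi=O(1/h)$. Then $\Phi:=\chi\Phi^{in}+(1-\chi)\Phi^{out}$ satisfies $\|\db\Phi\|_\C\le C$.
Lemma~\ref{le:stokes}, applied on large disks, gives $\|\partial\Phi\|_\C\le C$. Hence
\[
\|\eta_n-\eta^{in}\|_{\Lambda_3}+\|\eta_n-\eta^{out}\|_{\C\setminus\Lambda_1}\le C .
\]
The squares of these two differences extend holomorphically across the cuts, except at the points of $E$. For a small
$c'=c'(\nu,\rho'/\rho)$, the disk with center $\la$ and radius $c'\dist(\la,E\cup Z)$ lies in $\Lambda_3$ if
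$\la\in\Lambda_2$, and it misses $\overline{\Lambda_1}$ otherwise. The mean value inequality on this disk gives
\eqref{eq:eta}.
\finishproof

\section{Uniform estimates}\label{s:uniform}

From now on $R=\De^2-4$, $\varphi\in\W$, the system of cuts is standard, and the disks are given by \eqref{eq:disks}.
Put $\ep_0:=1$ and $\ep_j:=|\gamma_j|^2$ for $|j|\ge N_0$. Then $\sum_{j\in J}\ep_j\le C$ on $\W$, and
$e_k=\sum_{j\in J}\ep_j\br{j-k}^{-2}$. For $|n|<N_0$ we set $\tau_n:=0$. We write $w=O_j(\beta)$ if $w$ is holomorphic
near $\C\setminus U_j$ and
\[
|w(\la)|+|\la-j\pi|\,|w'(\la)|\le\frac{C\ep_j\beta}{|\la-j\pi|^2}\qquad\forall\la\notin U_j .
\]
Constants may depend on $N_0$ and on the bound in Proposition~\ref{pr:spectrum}(ii). They do not grow when $\W$ is
shrunk.

For statements about an index $|n|<N_0$, the cuts in $U_0$ are chosen by Proposition~\ref{pr:cuts}. We apply it to the
sets of zeros of $P$ of odd and of even order, with $\nu=4N_0-2$, $\rho=(N_0-5/6)\pi$, and $\rho'=(N_0-3/4)\pi$. For all
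other statements these cuts are arbitrary.

\begin{Lemma}\label{le:blocks}
For $j\in J$, $u\in\cH(U_j)$, and $n\in I$,
\[
S_ju=O_j(\|u\|_{U_j}),\qquad\eta_n-\frac1{\la-\tau_n}=O_{\hat n}(1).
\]
\end{Lemma}

\noindent{\em Proof.} For the central disk both functions are holomorphic outside $\theta U_0$ and are $O(\la^{-2})$
at infinity. The claims then follow from \eqref{eq:S}, \eqref{eq:eta}, and Cauchy's estimates.

Let $|j|\ge N_0$ and $z:=\la-\tau_j$. Then $s_j=z\sqrt{1-\gamma_j^2/(4z^2)}$ with the principal root, so $|s_j+z|\ge|z|$.
Since $(s_j-z)(s_j+z)=-\gamma_j^2/4$, we get
\begin{equation}\label{eq:s}
|s_j-z|\le\frac{\ep_j}{4|z|},\qquad\Big|s_j-z+\frac{\gamma_j^2}{8z}\Big|\le\frac{\ep_j^2}{32|z|^3}.
\end{equation}
We have $\eta_j=1/s_j$, which gives the second claim. As $(s_ju)^-/s_j=O(\la^{-2})$, the period of \eqref{eq:local}
vanishes for $p=0$. Thus
\begin{equation}\label{eq:onegap}
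u+S_ju=\frac{(s_ju)^+}{s_j},\qquad S_ju=-\frac{((s_j-z)u)^-}{s_j}.
\end{equation}
Writing the last numerator as a Cauchy integral over $\partial D_j(\pi/5)$ proves the first claim.
\finishproof

For an operator $X=(X_{jk})$ on $\cH$ put $[X]:=\sup_{j,k}\br{j-k}^2\|X_{jk}\|$.

\begin{Lemma}\label{le:jaffard}
If $\|T\|\le q<1$ and $[T]\le M$, then $[(\Id-T)^{-1}]\le C(q,M)$.
\end{Lemma}

\noindent{\em Proof.} From $\br{j-k}^2\le2\br{j-l}^2+2\br{l-k}^2$ we get $[XY]\le C_1[X][Y]$. The row and column sums of
$(\|X_{jk}\|)$ are at most $\sum_{l\in\Z}\min(\|X\|,[X]\br l^{-2})\le4(\|X\|[X])^{1/2}$. So the same inequality gives
$[X^2]\le16[X]^{3/2}\|X\|^{1/2}$. The numbers $x_p:=[T^{2^p}]q^{-2^p}$ therefore satisfy $x_{p+1}\le16x_p^{3/2}$, and
$\log x_p\le C(3/2)^p$. Hence $C_1[T^{2^p}]\le1/2$ for some $p=p(q,M)$. Now use
$(\Id-T)^{-1}=(\Id+T+\dots+T^{2^p-1})\sum_{l\ge0}T^{2^pl}$.
\finishproof

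\begin{Prop}\label{pr:series}
The functions $f_n=i\zeta_n/\sqrt R$, $n\in I$, and $f_*:=i\zeta_*/\sqrt R$ have expansions
\[
f_n=\frac1{\la-\tau_n}+\sum_{j\in J}w_j^n,\qquad f_*=1+\sum_{j\in J}w_j^*,
\]
where $w_j^n=O_j(\br{j-n}^{-1})$ and $w_j^*=O_j(1)$. Moreover, for $|k|\ge N_0$,
\begin{equation}\label{eq:difference}
(\tau_k-\tau_n)w_j^n-w_j^*=O_j\Big(\frac{\br{j-k}}{\br{j-n}}\Big).
\end{equation}
On $U_j$ one has $f_*^-=w_j^*$ and, if $j\ne\hat n$, $f_n^-=w_j^n$.
\end{Prop}

\noindent{\em Proof.} By Lemma~\ref{le:blocks}, $\|T_{jl}\|\le C\ep_l\br{j-l}^{-2}$. By Lemma~\ref{le:jaffard}, the
entries of $(\Id-T)^{-1}-\Id=(\Id-T)^{-1}T$ obey the same bound. In particular the matrix $(\Id-T)^{-1}$ also inverts
$\Id-T$ on bounded sequences. Since $\sum\ep_l\le C$, we obtain
\begin{equation}\label{eq:weights}
\|b_j\|\le\beta_j\ \ \forall j\qquad\Longrightarrow\qquad\|((\Id-T)^{-1}b)_j\|\le C\beta_j\ \ \forall j
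\end{equation}
for each bounded weight with $\beta_l\le\br{j-l}^2\beta_j$. The weights $1$, $\br{j-n}^{-1}$, and $\br{j-k}/\br{j-n}$ have
this property.

Let $b_j^*:=1$, $u^*:=(\Id-T)^{-1}b^*$, and $w_j^*:=S_ju_j^*$. Then $w_j^*=O_j(1)$. The function $1+\sum w_j^*$ equals
$u_j^*+S_ju_j^*$ on $U_j$, so it lies in $\cN(\C)$. It tends to $1$ as $\la\to\infty$ outside $\Sigma$. By
\eqref{eq:circle} and Theorem~\ref{th:growth} it is a multiple of $f_{(1)}$, and by \eqref{eq:Omega} it equals $f_{(1)}=f_*$.

With $u^n$ from \eqref{eq:fn} put $w_j^n:=S_ju_j^n+\delta_{j\hat n}(\eta_n-1/(\la-\tau_n))$. As
$\|b_j^n\|\le C/\br{j-n}$, the bound for $w_j^n$ follows from \eqref{eq:weights} and Lemma~\ref{le:blocks}. On $U_j$,
$j\ne\hat n$,
\[
(\tau_k-\tau_n)b_j^n-b_j^*=\frac{\tau_k-\la}{\la-\tau_n}+O\Big(\frac{\br{k-n}}{\br{j-n}^2}\Big)
=O\Big(\frac{\br{j-k}}{\br{j-n}}\Big).
\]
For $j=\hat n$ the left hand side is $-1$, and the final bound still holds because $\br{\hat n-n}\le N_0$. Now
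\eqref{eq:weights} and Lemma~\ref{le:blocks} give \eqref{eq:difference}.
\finishproof

\begin{Rem}\label{rem:dot}
The function $\dot\De$ is admissible, since $2\De\dot\De=\dot R$. Also $i\dot\De/\sqrt R\to1$ uniformly on the circles
$|\la|=(m+1/2)\pi$; see \cite[Lemma C.5]{GKP} and \cite[Section 6]{KT}. If the periods of $\dot\De/\sqrt R$ vanish, then
\eqref{eq:circle} and Theorem~\ref{th:vanishing}, applied to $f_*-i\dot\De/\sqrt R$, give $\zeta_*=\dot\De$.
\end{Rem}

\section{Estimates of the zeros}\label{s:zeros}

Let $\delta>0$ be small, to be fixed in terms of the constants of Section~\ref{s:uniform}. We can shrink $\W$ and
choose $N\ge N_0$ so that
\begin{equation}\label{eq:delta}
\ep_k\le\delta\quad(|k|>N),\qquad
\alpha(\la):=\sum_{j\in J}\frac{\ep_j}{1+|\la-j\pi|}\le\delta\quad(|\la|\ge N\pi).
\end{equation}
Indeed, the analytic functions $\gamma_j^2$ are uniformly bounded, hence equicontinuous at $\psi$, and
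$\gamma_j(\psi)\to0$. So $\sup_{|j|>M}\ep_j$ is as small as we wish if $M$ is large and $\W$ is small. By the
Cauchy-Schwarz inequality and $\sum\ep_j\le C$, the terms with $|j|>M$ contribute at most $C\sup_{|j|>M}\ep_j^{1/2}$ to
$\alpha$. The others contribute at most $C/(N-M)$. Note also that $\alpha(\la)\to0$ as $\la\to\infty$ for each $\varphi$.

For $|k|>N$ put $z:=\la-\tau_k$. Let $\mathcal X$ be the space of functions continuous on the disk $|z|\le\pi/12$ and
holomorphic inside, with the maximum norm. This disk lies in $U_k$ and contains $G_k$.

\begin{Lemma}\label{le:zero}
Let $\delta$ be small and $|k|>N$. For $u\in\mathcal X$ with $\|u-1\|_{\mathcal X}<1/2$, the function $(s_ku)^+$ has exactly
one zero in $|z|<\pi/24$, given by
\[
z(u)=\frac{\gamma_k^2}8\,\frac{u'(0)}{u(0)}+\varrho(u),\qquad|\varrho(u)|\le C\ep_k^2 .
\]
On the ball $\|u-1\|_{\mathcal X}\le1/4$ the map $\varrho$ has Lipschitz constant at most $C\ep_k^2$.
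\end{Lemma}

\noindent{\em Proof.} Insert \eqref{eq:s} in the Cauchy integral over $|z|=\pi/12$. For $|z|\le\pi/24$ this gives
\[
(s_ku)^+(z)=zu(z)-\frac{\gamma_k^2}8\,\frac{u(z)-u(0)}z+O(\ep_k^2).
\]
By Rouch\'e's theorem there is exactly one zero. The formula shows first that $z(u)=O(\ep_k)$ and then that
$\varrho(u)=O(\ep_k^2)$. A simple zero depends analytically on $u$, so Cauchy's estimate gives the Lipschitz bound.
\finishproof

\noindent{\em Proof of Theorem~\ref{th:zeros}.} (i) For $\la\notin U_j$ we have
$|\la-\tau_n|\le C\br{j-n}|\la-j\pi|$. So Proposition~\ref{pr:series} gives
\begin{equation}\label{eq:outside}
|(\la-\tau_n)f_n-1|+|f_*-1|\le C\alpha(\la)\qquad\forall\la\notin\Sigma .
\end{equation}
Choose $\delta$ so that the right hand side is at most $1/20$ for $|\la|\ge N\pi$. Then $\zeta_n$ and $\zeta_*$ have no zeros
outside the disks $D_0(N\pi+\pi/4)$ and $U_k$, $|k|>N$. Along the boundary of one of these disks, $f_*$ has winding number
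$0$, while $f_n$ has winding number $-1$ if the disk contains $\tau_n$ and $0$ otherwise. The winding number of $\sqrt R$ is
half the number of enclosed zeros of $R$. It is $2N+1$ for the first disk and $1$ for the others. The argument principle
yields (i).

(ii) Let $|k|>N$, $k\ne n$, and $m:=|n-k|$. On $U_k$ consider the regular parts
\[
u:=(\tau_k-\tau_n)(f_n-w_k^n),\qquad v:=f_*-w_k^*
\]
as functions of $z$. The estimate \eqref{eq:outside} holds on $U_k$ once the terms with $j=k$ are omitted. For
$|z|\le\pi/12$ we have $|z/(\la-\tau_n)|\le1/7$, because $|\tau_k-\tau_n|\ge2\pi/3$. Hence $u$ and $v$ lie within $1/4$ of $1$ in
$\mathcal X$. By \eqref{eq:onegap},
\[
\sigma_k^n=\tau_k+z(u),\qquad\sigma_k^*=\tau_k+z(v).
\]
Proposition~\ref{pr:series} gives $v=1+O(e_k)$ and $v'(0)=O(e_k)$. Since $\ep_k\le e_k$, Lemma~\ref{le:zero} proves the
formula for $\sigma^*_k$.

Next,
\[
y:=u-v=-\frac z{z+\tau_k-\tau_n}+\sum_{j\ne k}\big((\tau_k-\tau_n)w_j^n-w_j^*\big).
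\]
For each $j$, one of $\br{j-k}$ and $\br{j-n}$ is at least $m/2$. Hence
\[
\sum_j\frac{\ep_j}{\br{j-k}\br{j-n}}\le\frac Cm,\qquad
\sum_j\frac{\ep_j}{\br{j-k}^2\br{j-n}}\le\frac{2e_k}m+\frac C{m^2}.
\]
By \eqref{eq:difference} and $\tau_n-\tau_k=\pi(n-k)+O(1)$, it follows that
\[
\|y\|_{\mathcal X}\le\frac Cm,\qquad y'(0)=\frac1{\pi(n-k)}+O\Big(\frac{e_k}m+\frac1{m^2}\Big).
\]
In particular $u(0)=1+O(e_k+1/m)$. By Lemma~\ref{le:zero},
\begin{align*}
\sigma_k^n-\sigma_k^*&=\frac{\gamma_k^2}8\Big(\frac{y'(0)}{u(0)}-\frac{v'(0)\,y(0)}{u(0)\,v(0)}\Big)
+O\Big(\frac{\ep_k^2}m\Big)\\
&=\frac{\gamma_k^2}{8\pi(n-k)}\Big(1+O\Big(\frac1m+e_k\Big)\Big).
\end{align*}

(iii) By (ii), $\sigma_k^n-\tau_k=O(\ep_k)$, so $\sigma_k^n-k\pi$ is square summable. Pairing the factors of index $k$ and
$-k$, we see that the right hand side of (iii) converges to an entire function $H$ with the same zeros as $\zeta_n$. On the
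circles $|\la|=(l+1/2)\pi$, \eqref{eq:s} gives
\[
\frac{\la-\sigma_k^n}{s_k}=1+O\Big(\frac{\ep_k}{|\la-k\pi|}\Big),\qquad|k|>N,\ k\ne n .
\]
The errors add up to $O(\alpha(\la))$. So by \eqref{eq:root}, $i(\la-\tau_n)H/\sqrt R\to1$ uniformly on these circles as
$l\to\infty$. By \eqref{eq:outside} the same holds with $\zeta_n$ in place of $H$. The entire function $\zeta_n/H$ therefore
equals $1$ by the maximum principle.

Proposition~\ref{pr:cuts} was used only for $|n|<N_0$, which gives the last statement of the theorem.
\finishproof

\noindent{\em Proof of Theorem~\ref{th:analytic}.} Let $g$ be the number of cuts of $\psi$ in $U_0$, and let $K$ be the
union of the open domains bounded by their contours. Put $Q(\la):=\prod(\la-a)^{\lfloor(l_a-1)/2\rfloor}$, where $a$ runs
over the zeros of $P(\cdot,\psi)$ and $l_a$ is the order of $a$. For $\varphi$ near $\psi$, the quotient
$P(\cdot,\varphi)/P(\cdot,\psi)$ is uniformly close to $1$ on $\C\setminus K$. So
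\[
s(\la,\varphi):=\sqrt{P(\la,\varphi)}\,/\,Q(\la)\sim\la^g
\]
is defined on $\C\setminus K$ and is analytic in $\varphi$. At $\varphi=\psi$ it is the function $s$ of Lemma~\ref{le:local}.
The map from polynomials $p$ of degree less than $g$ to the periods of $p/s$ over the $g$ contours is invertible at $\psi$,
hence near $\psi$. We can therefore define
\[
S_0u:=\frac{p-(su)^-}s,\qquad\eta_n:=\frac{p_n}s\quad(n\in I,\ |n|<N_0)
\]
by requiring the periods $0$ and $2\pi i\delta_{nm}$, respectively. Then $S_0u=O(\la^{-2})$ and
$\eta_n=1/\la+O(\la^{-2})$. They are analytic in $\varphi$ for the maximum norm on $\C\setminus\theta U_0$, uniformly in
$\|u\|_{U_0}\le1$. For $|k|\ge N_0$ we keep the definitions of $S_k$ and $\eta_k$.

By continuity, on a small neighborhood $\W$ the estimates of Lemma~\ref{le:blocks} hold, with constants that now also
depend on the chosen cuts and contours. So does the second estimate in \eqref{eq:S}, with $(1+q)/2$ in place of $q$. As in
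Proposition~\ref{pr:linear}, $\|T\|\le(1+q)/2$. The series constructed in the proof of Proposition~\ref{pr:series}
therefore converge and satisfy the same estimates. We use them to define $f_n$ and $f_*$, and put
$\zeta_n:=-i\sqrt R\,f_n$ and $\zeta_*:=-i\sqrt R\,f_*$. In each disk $f_n$ and $f_*$ have the form \eqref{eq:local}, with the
required periods. As $\sqrt R/s$ extends holomorphically to the disk, $\zeta_n$ and $\zeta_*$ are entire. The proof of
(i)--(iii) applies without change.

The operator $T$ is uniformly bounded and has analytic entries. Hence $T$ and $(\Id-T)^{-1}$ are analytic in $\varphi$. By
uniform convergence, $\zeta_n$ and $\zeta_*$ are analytic on $(\C\setminus\overline\Sigma)\times\W$. Cauchy's formula on the
circles $|\la|=(l+1/2)\pi$ extends this to $\C\times\W$. The zeros $\sigma^n_k$, $|k|>N$, are simple and hence analytic.

At $\varphi=\psi$ the construction is that of Sections~\ref{s:existence} and \ref{s:uniform}. If $\psi\in L^2_\bullet$, then
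$Q=1$ and each contour encloses exactly two eigenvalues. In this case the two constructions agree for all $\varphi\in\W$.
\finishproof

\begin{thebibliography}{99}

\bibitem{AS} L. Ahlfors, L. Sario, {\em Riemann surfaces}, Princeton University Press, 1960.

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, {\em Elliptic partial differential equations and
quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{FKT} J. Feldman, H. Kn\"orrer, E. Trubowitz, {\em Riemann surfaces of infinite genus},
CRM Monograph Series 20, Amer. Math. Soc., 2003.

\bibitem{GKP} B. Gr\'ebert, T. Kappeler, J. P\"oschel, {\em Normal form theory for the NLS equation},
arXiv:0907.3938. Expanded as B. Gr\'ebert, T. Kappeler, {\em The defocusing NLS equation and its normal
form}, EMS, 2014. Statements are numbered as they are quoted in \cite{KT}.

\bibitem{GKN} S. Grushevsky, I. Krichever, C. Norton, {\em Real-normalized differentials: limits on
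stable curves}, arXiv:1703.07806.

\bibitem{HN} X. Hu, C. Norton, {\em General variational formulas for Abelian differentials},
arXiv:1706.05366.

\bibitem{J} S. Jaffard, {\em Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et
quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 461--476.

\bibitem{KLT} T. Kappeler, P. Lohrmann, P. Topalov, {\em On normalized differentials on families of
curves of infinite genus}, arXiv:1002.2725.

\bibitem{KM} T. Kappeler, J.-C. Molnar, {\em On the wellposedness of the defocusing mKdV equation
below $L^2$}, arXiv:1606.07052.

\bibitem{KT} T. Kappeler, P. Topalov, {\em On normalized differentials on hyperelliptic curves of
infinite genus}, J. Differential Geom. 105 (2017); arXiv:1408.7107.

\bibitem{KW} T. Kappeler, Y. Widmer, {\em On normalized differentials on spectral curves associated to
the sinh-Gordon equation}, arXiv:2003.09194.

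\bibitem{LV} O. Lehto, K. I. Virtanen, {\em Quasiconformal mappings in the plane}, 2nd ed.,
Springer, 1973.

\bibitem{SS} E. Schippers, W. Staubach, {\em Scattering theory on Riemann surfaces II: The scattering
matrix and generalized period mappings}, arXiv:2506.08166.

\bibitem{S} Q. Sun, {\em Wiener's lemma for infinite matrices}, Trans. Amer. Math. Soc. 359 (2007),
3099--3123.

\end{thebibliography}

\end{document}
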